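\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hX}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\hf}{\hat{f}}
\newcommand{\mapper}{\mathrm{M}}
\newcommand{\reeb}{\mathrm{R}}
\newcommand{\loss}{\mathcal{L}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dgh}{d_{\rm GH}}
\newcommand{\di}{d_{\rm I}}
\newcommand{\br}{\bar\rho_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Minimax optimality of Mapper for stochastic and metric-valued filters}
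\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mapper is the usual finite substitute for the Reeb space of a filter function. Carri\`ere and Michel bounded its Gromov-Hausdorff risk for multivariate and estimated filters, and left optimality open. Even for real-valued filters, the known upper and lower bounds differ by logarithmic factors.

In this article, we determine the minimax risk up to absolute constants, for every sampling measure on a closed connected manifold of positive reach. For large samples it is $\omega(\E\rho_n)$, where $\omega$ is the modulus of continuity of the filter and $\rho_n$ is the Hausdorff distance between the sample and the manifold. It is attained by the ordinary Mapper with a new data-driven scale, in both the Gromov-Hausdorff and the interleaving distance. The upper bound allows estimated filters with values in any metric space. Over $(a,b)$-standard measures, the rate is $\omega((\log n/n)^{1/b})$. The logarithm is necessary, and adapting to $a$, $b$, $\omega$ and the reach does not change the rate.

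We then show that $k$-means covers achieve this rate, which confirms the conjecture of Carri\`ere and Michel that their rate was not optimal. We also find the minimax rate when the filter is a regression function.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Reeb space} of a continuous \emph{filter} $f:\X\to\Z$ records how the connected components of the fibers of $f$ fit together. The \emph{Mapper}~\cite{SMC} approximates it from a sample: one covers the filter values, clusters the points lying over each cover element, and takes the nerve of the clusters. In applications the filter is often multivariate or metric-valued, and it is often estimated from the same data. One would like to know how accurately the Reeb space can be recovered, and whether a Mapper whose parameters are read from the data reaches that accuracy.

For real-valued filters and the bottleneck distance, Carri\`ere, Michel and Oudot~\cite{CMO} studied $n$ points drawn from an $(a,b)$-standard measure. They obtained the rate $\omega((\log n/n)^{1/b})$ when $a$ and $b$ are known, a rate with a higher power of $\log n$ when the scale is chosen by subsampling, and the lower bound $\omega(n^{-1/b})$. A logarithmic gap also appears in~\cite{ALLO}, for the persistent homology of vector-valued functions. Building on approximation results for continuous spaces~\cite{DMW,MW}, Carri\`ere and Michel~\cite[Theorem~3.2]{CM} treated filters with values in complete, locally compact length spaces. Their bound for a Mapper computed on a subdivided neighborhood graph reads
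\begin{equation}\label{eq:CM}
\E\,\dgh(\mapper_n,\reeb_f(\X))\le 5\,\E\,\res+C\,\omega\Big(C'\Big(\frac{\log^{2+\beta}n}{n}\Big)^{1/b}\Big)+2\,\E\|f_{\rm PG}-\hf_{\rm PG}\|_\infty .
\end{equation}
Here $\beta>0$, $\res$ is the resolution of the cover, and the last term compares the geodesic interpolations of the true and the estimated filter. For $k$-means covers and $\gamma$-H\"older filters into $\R^p$, they derive the rate $(p/n)^{\zeta}$ with $\zeta=2\gamma^2/((b+2\gamma)(b+4\gamma))$, and conjecture that it is not optimal. They list optimality and the interleaving distance among the open problems.

Other recent results concern real-valued filters. Interleaving bounds are given in~\cite{BBMW} for random Mapper graphs and in~\cite{BBS} for thickenings of the sample. Pegoraro, Conforti and Carri\`ere~\cite{PCC} obtain such bounds, and confidence regions, for neighborhood graphs whose scale dominates the covering radius of the sample. Gromov-Wasserstein bounds are proved in~\cite{OCM}, where minimax lower bounds, estimated filters and vector-valued filters are again raised as questions. To our knowledge, the minimax rate was not known in any of these distances.\\

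\textbf{Contributions.} Let $\rho_n$ be the Hausdorff distance between the sample and $\X$.
\begin{itemize}
\item We improve all three terms of~\eqref{eq:CM} (Theorem~\ref{th:upper}). The coefficients $5$ and $2$ become $1$, which is best possible, and the filter error is measured at the sample points only. The middle term becomes a multiple of $\omega(\E\rho_n)$, with no assumption on the measure. For $(a,b)$-standard measures it is of order $\omega((\log n/n)^{1/b})$, although the estimator knows none of the parameters. The codomain is any metric space, no edge is subdivided, and the bound also holds in the interleaving distance.
\item We prove a matching lower bound for \emph{each} closed manifold, sampling measure and modulus (Theorem~\ref{th:lower}). Hence the ordinary Mapper is minimax up to an absolute constant (Corollary~\ref{cor:minimax}). Our scale needs either a lower bound on the reach or some decay of $\E\rho_n$. We show that without any prior information even consistency is impossible (Proposition~\ref{prop:horizon}).
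\item We show that $k$-means covers have resolution of order at most $\omega((1/k+\log n/n)^{1/b})$ (Theorem~\ref{th:kmeans}). This replaces the exponent $\zeta$ by the optimal $\gamma/b$; for a Lipschitz filter on a surface, $1/12$ becomes $1/2$. We also give the minimax rate for regression filters (Theorem~\ref{th:reg}).
\end{itemize}

Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:estim} contains the estimator, the upper and lower bounds, and the analysis of covers. Section~\ref{sec:reg} deals with regression, and Section~\ref{sec:conc} lists what remains open. The proofs are in Appendix~\ref{app}.

\section{Background on Reeb spaces and Mappers}\label{sec:background}

Throughout, $(\X,d_\X)$ is a compact connected metric space with diameter $D_\X>0$, and $(\Z,d_\Z)$ is an arbitrary metric space. Balls $B(x,r)$ are closed unless stated otherwise. A set is \emph{$s$-separated} if its points are at mutual distances at least $s$.

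\subsection{Reeb spaces and Mappers}

\textbf{Reeb space.} For a continuous $f:\X\to\Z$, the Reeb space $\reeb_f(\X)$ is obtained from $\X$ by collapsing each connected component of each fiber of $f$ to a point.\\

\textbf{Mapper.} Let $\hX_n\subseteq\X$ be finite, and let $G_\delta$ be the graph on $\hX_n$ that joins points at distance at most $\delta$. Let $\hf:\hX_n\to\Z$, and let $\U$ be a finite cover of $\hf(\hX_n)$. The \emph{clusters} over $U\in\U$ are the connected components of the subgraph of $G_\delta$ induced by $\hf^{-1}(U)$. The \emph{ordinary Mapper} is the nerve of the family of all clusters. A cluster $v$ over $U$ receives an arbitrary label $z_v\in U\cap\hf(\hX_n)$. The \emph{resolution} of the cover is
\[
\res(\U)=\max_{U\in\U}\ \diam\big(U\cap\hf(\hX_n)\big).
\]
It is no larger than the resolution in~\eqref{eq:CM}, which also takes interpolated values into account.

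\subsection{The filter-based pseudometric and the interleaving distance}

A \emph{filtered space} $(A,g)$ is either a compact path-connected space with a continuous map $g:A\to\Z$, or the vertex set of a finite connected graph with a map $g:A\to\Z$. A \emph{path} is a continuous path in the first case and a walk in the second. Constant paths are allowed. A Mapper is viewed as a filtered space through its $1$-skeleton and its labels.

\begin{definition}[\cite{BGW,DMW}]
The \emph{filter-based pseudometric} on $A$ is $d_g(a,a')=\inf_\gamma\diam\,g(\gamma)$, where $\gamma$ ranges over the paths from $a$ to $a'$. The Gromov-Hausdorff distance $\dgh$ between filtered spaces is computed with these pseudometrics, as half the infimum of the distortions of correspondences.
\end{definition}

For an open set $I\subseteq\Z$, let $F_g(I)$ be the set of path components of $g^{-1}(I)$, and let $I^{+\epsilon}=\{z:d_\Z(z,I)<\epsilon\}$. Inclusions of open sets induce maps, so $F_g$ is a functor.

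\begin{definition}[\cite{dSMP,MW}]
Two such functors $F,F'$ are \emph{$\epsilon$-interleaved} if there are natural maps $F(I)\to F'(I^{+\epsilon})$ and $F'(I)\to F(I^{+\epsilon})$ whose two composites are the maps induced by $I\subseteq (I^{+\epsilon})^{+\epsilon}$. The \emph{interleaving distance} $\di$ is the infimum of these $\epsilon>0$.
\end{definition}

Our spaces $\X$ will be locally path-connected, so $d_f$ vanishes on each component of a fiber. It therefore descends to $\reeb_f(\X)$, and the quotient map has zero distortion. Moreover, $F_f$ is the categorical Reeb space of~\cite{MW}. We thus identify $\reeb_f(\X)$ with the filtered space $(\X,f)$. \emph{The symbol $\loss$ stands for either $\dgh$ or $\di$, and every statement about $\loss$ holds for both.}

\section{Reeb space inference}\label{sec:estim}

Let $X_1,\dots,X_n$, with $n\ge3$, be i.i.d.\ with law $P$ on $\X$, and let $\hX_n$ be the set of these points. The map $\hf:\hX_n\to\Z$ estimates $f$, and may depend on the data in any way. We write
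\[
\rho_n=\max_{x\in\X}d_\X(x,\hX_n),\qquad \br=\E\rho_n,\qquad \eta_n=\max_{i}d_\Z(f(X_i),\hf(X_i)).
\]

\subsection{A Mapper-based estimator}

The estimator uses the distance matrix of the sample, the values of $\hf$, and a number $T>0$ that we call the \emph{horizon}.

\begin{definition}\label{def:scale}
A pair of distinct points $x,y\in\hX_n$ is \emph{split} if some $z\in\hX_n$ satisfies
\[
\max\{d_\X(x,z),d_\X(z,y)\}\le\tfrac34\,d_\X(x,y).
\]
The scale $\delta_n$ is the smallest $\delta\ge0$ such that $G_\delta$ is connected and contains, as an edge, every unsplit pair of length at most $T$. We write $G=G_{\delta_n}$.
\end{definition}

The scale can be computed in $O(n^3)$ operations. Unsplit pairs are a variant of the edges of the relative neighborhood graph~\cite{Toussaint}. The idea of reading a scale from a defect of convexity~\cite{ALS} is due to Divol~\cite{Divol}, who proves adaptivity for densities bounded above and below. He selects the first scale at which the defect is small. We select the last scale below $T$ at which it is large, and this handles arbitrary measures.

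\paragraph{Estimator.} Let $\U$ be any finite cover of $\hf(\hX_n)$, possibly data dependent. Start from the ordinary Mapper computed with $G$. For each edge $xy$ of $G$ such that no element of $\U$ contains both $\hf(x)$ and $\hf(y)$, join each cluster containing $x$ to each cluster containing $y$. The result is our estimator $\mapper_n$. The added links replace the subdivision of edges in~\cite{CM}.

\paragraph{Net cover.} For suitable covers no link is added. Let $J_n$ be the maximum of $d_\Z(\hf(x),\hf(y))$ over the edges $xy$ of $G$, with $J_n=0$ if there is no edge. Take a maximal subset of $\hf(\hX_n)$ with mutual distances larger than $J_n$. The balls of radius $2J_n$ around its points form the \emph{net cover}. Its resolution is at most $4J_n$, and the two values of each edge lie in a common ball. With this cover, $\mapper_n$ is the ordinary Mapper.

\subsection{Risk bound and parameter calibration}

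We use the following assumptions. The second one serves only to make rates explicit.
\begin{itemize}
\item {\bf (H1) Support Assumption.} For some $\tau\in(0,\infty]$, any $x,y\in\X$ with $d_\X(x,y)\le\tau$ are joined by a path in $\X$ of length at most $\frac{11}{10}d_\X(x,y)$.
\item {\bf (H2) Measure Assumption.} $P$ is $(a,b)$-standard, with $a>0$ and $b\ge1$: for all $x\in\X$ and $r>0$, one has $P(B(x,r))\ge\min\{1,ar^b\}$.
\item {\bf (H3) Filter Regularity Assumption.} $d_\Z(f(x),f(y))\le\omega(d_\X(x,y))$ for all $x,y\in\X$. Here $\omega$ is a \emph{modulus}: it is continuous and non-decreasing, it vanishes exactly at $0$, and $\omega(u)/u$ is non-increasing.
\end{itemize}
Compact length spaces satisfy (H1) with $\tau=\infty$. A compact connected set $\X\subseteq\R^D$ with reach at least $\tau$ satisfies it for the Euclidean distance. Indeed, by~\cite[Theorem~1]{BLW}, the geodesic distance between points with $\|x-y\|\le\tau$ is at most $2\tau\arcsin(\|x-y\|/2\tau)\le\frac\pi3\|x-y\|$.

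\begin{theorem}\label{th:upper}
Assume {\rm (H1)} and {\rm (H3)}.
\begin{enumerate}
\item[(i)] If $2\rho_n\le T\le\tau$, then $\loss(\mapper_n,\reeb_f(\X))\le\res(\U)+\eta_n+\omega(7\rho_n)$.
\item[(ii)] If $T\le\tau$, then for every $P$ and every $n$,
\[
\E\,\loss(\mapper_n,\reeb_f(\X))\le\E\,\res(\U)+\E\,\eta_n+\Big(8+\frac{1040\,D_\X\,\br}{T^2}\Big)\,\omega(\br).
\]
\item[(iii)] If {\rm (H2)} holds and $T=1/\log n$, then
\[
\E\,\loss(\mapper_n,\reeb_f(\X))\le\E\,\res(\U)+\E\,\eta_n+C\,\omega\Big(\Big(\frac{\log n}{n}\Big)^{1/b}\Big),
\]
where $C$ depends only on $a$, $b$, $\tau$ and $D_\X$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The coefficients of $\res(\U)$ and $\eta_n$ cannot be lowered. To see this, let $P$ be uniform on $\X=[-1,1]$ and let $f(x)=x$. If $\hf=0$, then $\res(\U)=0$, $\eta_n\le1$ and $\dgh=1$. If $\hf=f$, $\U=\{[-1,0],[0,1]\}$ and the labels are chosen closest to $0$, then $\eta_n=0$, $\res(\U)\le1$ and $\dgh\to1$.

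\paragraph{Comparison with subsampling.} In~\cite{CM}, the scale is the Hausdorff distance between $\hX_n$ and a subsample of size $n/\log^{1+\beta}n$. No choice of $\beta$ would give (iii). Take the unit circle, $b>1$, and an arc $A$ of length $n^{-1/b}$. Let $P$ give mass $1/n$ to $A$ and be uniform on $A$ and on its complement. Then (H2) holds with $a$ independent of $n$. With probability tending to $1/e$, the arc $A$ contains no sample point. The subsampling scale is then $O_{\proba}(\log^{2+\beta}n/n)$, which is much shorter than $A$, and the graph misses the loop. So the step in the proof of~\eqref{eq:CM} that bounds the probability of too small a scale needs more than (H2) to hold uniformly. With Definition~\ref{def:scale}, the two sample points on either side of $A$ form an unsplit pair, and the loop is closed.

\subsection{Lower bounds}\label{sec:lower}

We now specialize to manifolds.
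\begin{itemize}
\item {\bf (H1$'$) Manifold Assumption.} $\X\subseteq\R^D$ is a compact connected submanifold without boundary, of dimension $d\ge1$ and reach at least $\tau>0$, with the Euclidean distance. The codomain is $\Z=\R^p$, with $p\ge1$.
\end{itemize}
Define the minimax risk for the measure $P$ as
\[
\mathcal R_n(P,\omega)=\inf_{\hat\reeb}\ \sup_f\ \E\,\loss(\hat\reeb,\reeb_f(\X)).
\]
The supremum is over the filters satisfying (H3). The infimum is over all measurable functions of $(X_i,f(X_i))_{i\le n}$, with values in pseudometric spaces for $\dgh$ and in functors for $\di$. These estimators are allowed to know $\X$, $P$ and $\omega$.

\begin{theorem}\label{th:lower}
Assume {\rm (H1$'$)}, and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] For every $P$ and $n$ with $\br\le\tau$, one has $\mathcal R_n(P,\omega)\ge\omega(\br)/112$.
\item[(ii)] Let $b\ge d$. There are $a_0,c>0$, depending only on $\X$ and $b$, such that for all large $n$ some $(a_0,b)$-standard measure $P$ on $\X$ satisfies $\mathcal R_n(P,\omega)\ge c\,\omega((\log n/n)^{1/b})$.
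\end{enumerate}
\end{theorem}

The condition $b\ge d$ is necessary for $(a,b)$-standard measures to exist. The proof is in Appendix~\ref{app:lower}. Hiding a single bump of the filter from the sample cannot produce the logarithm. Hiding one among many bumps is not obviously enough either, since $\dgh$ does not see where a bump lies. We show that $\dgh$ does see the \emph{number} of bumps, and that the parity of this number cannot be guessed once a single bump escapes the sample. The argument combines Assouad's hypercube with the method of two mixtures; see~\cite[Chapter~2]{Tsybakov}.

\begin{corollary}\label{cor:minimax}
Assume {\rm (H1$'$)}, $T\le\tau$ and $\br\le\min\{\tau,T^2/(1040D_\X)\}$. Then
\[
\tfrac1{112}\,\omega(\br)\le\mathcal R_n(P,\omega)\le 9\,\omega(\br).
\]
Moreover, the ordinary Mapper with $\hf=f$, scale $\delta_n$ and the net cover has risk at most $33\,\omega(\br)$ for every $f$ satisfying {\rm (H3)}.
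\end{corollary}

The condition on $\br$ holds for large $n$ in two situations. In the first, $T$ is a fixed lower bound on the reach, and $P$ is any measure with support $\X$. In the second, $T=1/\log n$ and $\br=o(\log^{-2}n)$, as is the case under (H2). One cannot dispense with both kinds of information.

\begin{proposition}\label{prop:horizon}
Let $f(x)=x_3$ on $\R^3$. No sequence of functions $\hat\reeb_n$ of $X_1,\dots,X_n$ satisfies $\dgh(\hat\reeb_n,\reeb_f(\X))\to0$ in probability for every smooth closed connected submanifold $\X\subseteq\R^3$ and every $P$ with support $\X$.
\end{proposition}

\subsection{Cover control}

We turn to the covers studied in~\cite{CM}. Let $Z_i=\hf(X_i)$. The $k$-means cost of $t=(t_1,\dots,t_k)\in\Z^k$ is $\sum_{i}\min_j d_\Z(Z_i,t_j)^2$. We call $t$ \emph{swap-optimal} if its cost cannot be decreased by replacing one center with one of the $Z_i$. Global minimizers over $\Z^k$ or over $\{Z_i\}^k$ are swap-optimal, and so is the output of single-swap local search. Let $\U_t^\epsilon$ be the cover formed by the closed $\epsilon$-neighborhoods of the Voronoi cells of $t$. When $\epsilon\ge J_n$, the estimator $\mapper_n$ is again the ordinary Mapper.

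\begin{theorem}\label{th:kmeans}
Assume {\rm (H1)}, {\rm (H2)} and {\rm (H3)}. Let $k\ge2$, let $t$ be swap-optimal, and let $\epsilon\ge0$ be possibly data dependent. Then, for an absolute constant $C_1$,
\[
\E\,\res(\U_t^\epsilon)\le C_1\,\omega\Big(\Big(\frac1{ak}+\frac{\log n}{an}\Big)^{1/b}\Big)+40\,\E\,\eta_n+4\,\E\,\epsilon .
\]
Consequently, if $T=1/\log n$ and $0\le\epsilon\le J_n$, then
\[
\E\,\loss(\mapper_n,\reeb_f(\X))\le C_2\,\omega\Big(\Big(\frac1{k}+\frac{\log n}{n}\Big)^{1/b}\Big)+49\,\E\,\eta_n,
\]
where $C_2$ depends only on $a$, $b$, $\tau$ and $D_\X$.
\end{theorem}

The proof, in Appendix~\ref{app:kmeans}, uses no empirical process bound for the cost. It compares the gain from adding a center with the loss from removing one. Exchange arguments of this kind are classical for optimal quantizers of a density~\cite{Gruber,GLP}.

\paragraph{Rate of convergence.} For $\omega(u)=cu^\gamma$, the first term is of order $k^{-\gamma/b}+(\log n/n)^{\gamma/b}$. The corresponding term in~\cite[Theorem~3.5]{CM}, for $\Z=\R^p$, is $k^{-2\gamma^2/(b^2+2\gamma b)}+(kp/n)^{\gamma/(2b+4\gamma)}$. Our bound does not involve $p$ and does not deteriorate as $k$ grows. With an exact filter, any $k\ge n/\log n$ gives the minimax rate. The order in $k$ of the resolution cannot be improved in general. If $b=d$ and $f$ is the inclusion of $\X$ in $\R^D$, a volume comparison shows that every cover by $k$ sets has resolution at least $c'k^{-1/d}-\rho_n$, with $c'=c'(\X)>0$.

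\section{Application to regression filters}\label{sec:reg}

Suppose that we observe $Y_i=f(X_i)+\sigma\xi_i$. The $\xi_i$ are i.i.d.\ standard Gaussian vectors in $\R^p$, independent of the $X_i$, and $\sigma\ge0$ is known. Let $r_n$ be the unique solution of
\begin{equation}\label{eq:rn}
n\,r^b\,\min\{1,\omega(r)^2/\sigma^2\}=\log n,
\end{equation}
where the minimum is $1$ if $\sigma=0$.

We estimate $f$ by Lepski's method, in the form of intersecting confidence sets~\cite{Lepski,GN}. For $x\in\hX_n$, order the indices $i$ by the distance from $X_i$ to $x$, breaking ties by index. Let $\bar Y_m(x)$ be the mean of the first $m$ responses, and let $w_m=\sigma(\sqrt p+\sqrt{8\log n})/\sqrt m$. Take the largest $m\le n$ such that the balls $B(\bar Y_l(x),2w_l)$, $l\le m$, have a common point, and let $\hf(x)$ be such a point. Let $\mapper_n$ be the ordinary Mapper computed with $\hf$, with $T=1/\log n$ and with the net cover. It does not depend on $a$, $b$, $\tau$ or $\omega$.

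\begin{theorem}\label{th:reg}
Assume {\rm (H1$'$)}, $b\ge d$ and $0<a\le a_0$, with $a_0$ as in Theorem~\ref{th:lower}. For every modulus $\omega$, every $\sigma\ge0$ and all large $n$,
\[
c\,\omega(r_n)\le\inf_{\hat\reeb}\ \sup_{P,f}\ \E\,\loss(\hat\reeb,\reeb_f(\X))\le\sup_{P,f}\ \E\,\loss(\mapper_n,\reeb_f(\X))\le C\,\omega(r_n).
\]
The infimum is over functions of $(X_i,Y_i)_{i\le n}$, the suprema are over $P$ and $f$ satisfying {\rm (H2)} and {\rm (H3)}, and $c,C>0$ depend only on $\X$, $a$, $b$ and $p$.
\end{theorem}

For $\omega(u)=u^\gamma$ and fixed $\sigma>0$, the rate is $(\sigma^2\log n/n)^{\gamma/(2\gamma+b)}$. When $b=d$, this is the classical rate for estimating $f$ in the uniform norm~\cite{Stone}. In the worst case, the Reeb space is therefore as hard to estimate as the filter itself.

\section{Conclusion and future directions}\label{sec:conc}

We have shown that the minimax risk for the Reeb space is governed by the expected covering radius of the sample, and that the Mapper attains it with parameters computed from the data. Our bounds match only up to an absolute factor, and the exact asymptotic constant is open. The lower bounds are proved for closed manifolds and Euclidean codomains, a smaller class than the one covered by the upper bound. Finally, (H3) describes smoothness of order at most one, and we have not studied whether smoother filters allow faster rates.

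\begin{thebibliography}{99}\small
\bibitem{ALLO} E.~Andr\'e, J.~Li, D.~Loiseaux and S.~Oudot. Estimating the persistent homology of $\R^n$-valued functions using function-geometric multifiltrations. arXiv:2412.04162.
\bibitem{ALS} D.~Attali, A.~Lieutier and D.~Salinas. Vietoris-Rips complexes also provide topologically correct reconstructions of sampled shapes. \emph{Comput. Geom.} 46, 2013.
\bibitem{BBF} U.~Bauer, H.~B.~Bjerkevik and B.~Fluhr. Quasi-universality of Reeb graph distances. \emph{SoCG}, 2022.
\bibitem{BGW} U.~Bauer, X.~Ge and Y.~Wang. Measuring distance between Reeb graphs. \emph{SoCG}, 2014.
\bibitem{BBS} H.~B.~Bjerkevik, N.~Blaser and L.~M.~Salbu. Reeb graph of sample thickenings. arXiv:2512.08159.
\bibitem{BLW} J.-D.~Boissonnat, A.~Lieutier and M.~Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.} 3, 2019.
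\bibitem{BBMW} A.~Brown, O.~Bobrowski, E.~Munch and B.~Wang. Probabilistic convergence and stability of random mapper graphs. \emph{J. Appl. Comput. Topol.} 5, 2021.
\bibitem{CM} M.~Carri\`ere and B.~Michel. Statistical analysis of Mapper for stochastic and multivariate filters. arXiv:1912.10742. Theorem numbers refer to the arXiv version.
\bibitem{CMO} M.~Carri\`ere, B.~Michel and S.~Oudot. Statistical analysis and parameter selection for Mapper. \emph{J. Mach. Learn. Res.} 19, 2018.
\bibitem{dSMP} V.~de Silva, E.~Munch and A.~Patel. Categorified Reeb graphs. \emph{Discrete Comput. Geom.} 55, 2016.
\bibitem{DMW} T.~K.~Dey, F.~M\'emoli and Y.~Wang. Topological analysis of nerves, Reeb spaces, Mappers, and multiscale Mappers. \emph{SoCG}, 2017.
\bibitem{Divol} V.~Divol. Minimax adaptive estimation in manifold inference. arXiv:2001.04896.
\bibitem{Federer} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93, 1959.
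\bibitem{GN} A.~Goldenshluger and A.~Nemirovski. On spatially adaptive estimation of nonparametric regression. \emph{Math. Methods Statist.} 6, 1997.
\bibitem{GLP} S.~Graf, H.~Luschgy and G.~Pag\`es. Distortion mismatch in the quantization of probability measures. \emph{ESAIM Probab. Stat.} 12, 2008.
\bibitem{Gruber} P.~M.~Gruber. Optimum quantization and its applications. \emph{Adv. Math.} 186, 2004.
\bibitem{Lepski} O.~V.~Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 1990.
\bibitem{LW} A.~Lieutier and M.~Wintraecken. Manifolds of positive reach, differentiability, tangent variation, and attaining the reach. \emph{SoCG}, 2026.
\bibitem{MW} E.~Munch and B.~Wang. Convergence between categorical representations of Reeb space and Mapper. \emph{SoCG}, 2016.
\bibitem{OCM} Z.~Oulhaj, M.~Carri\`ere and B.~Michel. Gromov-Wasserstein bound between Reeb and Mapper graphs. arXiv:2506.02810.
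\bibitem{PCC} M.~Pegoraro, A.~Conforti and M.~Carri\`ere. Building confidence regions for Reeb graphs using the interleaving distance. arXiv:2607.08458.
\bibitem{SMC} G.~Singh, F.~M\'emoli and G.~Carlsson. Topological methods for the analysis of high dimensional data sets and 3D object recognition. \emph{Symposium on Point-Based Graphics}, 2007.
\bibitem{Stone} C.~J.~Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.
\bibitem{Toussaint} G.~T.~Toussaint. The relative neighbourhood graph of a finite planar set. \emph{Pattern Recognition} 12, 1980.
\bibitem{Tsybakov} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\appendix

\section{Proofs}\label{app}

Every modulus satisfies $\omega(u)\le\max\{1,u/v\}\,\omega(v)$ for $u\ge0$ and $v>0$. Hence, for a random variable $V\ge0$,
\begin{equation}\label{eq:modulus}
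\E\,\omega(V)\le(1+\E V/v)\,\omega(v).
\end{equation}

\subsection{Proof of Theorem~\ref{th:upper}}\label{app:upper}

\textbf{Approximation lemmata.} As in~\cite{DMW,CM,PCC}, we compare filtered spaces by transporting paths. The following notion, close to the functional contortion of~\cite{BBF}, controls both distances at once.

An \emph{$\epsilon$-shadowing} between filtered spaces $(A,g)$ and $(A',g')$ is a correspondence $\mathcal C\subseteq A\times A'$ with the following property. For all $(a_0,a_0'),(a_1,a_1')\in\mathcal C$ and every path $\gamma$ from $a_0$ to $a_1$, there is a path $\gamma'$ from $a_0'$ to $a_1'$ such that each point of $g'(\gamma')$ is within $\epsilon$ of some point of $g(\gamma)$. The same must hold with $A$ and $A'$ exchanged. The composite of an $\epsilon_1$-shadowing and an $\epsilon_2$-shadowing is an $(\epsilon_1+\epsilon_2)$-shadowing.

\begin{lemma}\label{lem:shadow}
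If there is an $\epsilon$-shadowing between two filtered spaces, then $\dgh\le\epsilon$ and $\di\le\epsilon$.
\end{lemma}

\begin{proof}
We have $\diam\,g'(\gamma')\le\diam\,g(\gamma)+2\epsilon$, and symmetrically. So $\mathcal C$ has distortion at most $2\epsilon$, and $\dgh\le\epsilon$.

Let $\epsilon'>\epsilon$. Send the class of $a$ in $F_g(I)$ to the class in $F_{g'}(I^{+\epsilon'})$ of any $a'$ with $(a,a')\in\mathcal C$. The shadowing property, applied to paths in $g^{-1}(I)$ including constant ones, shows that this map is well defined. It commutes with inclusions. Define the map in the other direction in the same way. Each composite sends the class of a point to the class of the same point, so we have an $\epsilon'$-interleaving.
\end{proof}

We will use twice the following fact. Let $K\subseteq\X$ be connected. The balls $B(x,\rho_n)$, $x\in\hX_n$, form a finite closed cover of $K$, so the intersection graph of their nonempty traces on $K$ is connected. Therefore:
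\begin{itemize}
\item[$(\ast)$] any two sample points within $\rho_n$ of $K$ are joined by a chain of sample points within $\rho_n$ of $K$, with steps of length at most $2\rho_n$.
\end{itemize}
We apply it only to compact sets $K$.

\begin{lemma}\label{lem:scale}
Assume {\rm (H1)} and $T\le\tau$. Then $\delta_n\le5\rho_n$ and $\delta_n\le\max\{T,2\rho_n\}$. Moreover, any $x,y\in\hX_n$ with $d_\X(x,y)\le T$ are joined by a walk in $G$ whose vertices are within $3d_\X(x,y)$ of $\{x,y\}$.
\end{lemma}

\begin{proof}
By $(\ast)$ with $K=\X$, the graph $G_{2\rho_n}$ is connected. Hence $\delta_n\le\max\{T,2\rho_n\}$.

Let $x,y$ be an unsplit pair of length $s\le T$. By (H1), some point of $\X$ is within $\frac{11}{20}s$ of both $x$ and $y$. So some sample point is within $\frac{11}{20}s+\rho_n$ of both. Since the pair is unsplit, $\frac{11}{20}s+\rho_n>\frac34s$, that is, $s<5\rho_n$. Hence $\delta_n\le5\rho_n$.

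We prove the last claim by induction over the finitely many values of $s=d_\X(x,y)\le T$. It is clear if $x=y$, and an unsplit pair is an edge of $G$. If $z$ splits the pair, concatenate the walks from $x$ to $z$ and from $z$ to $y$. Their vertices are within $\frac94s$ of $\{x,y,z\}$, and $z$ is within $\frac34s$ of $x$.
\end{proof}

\begin{lemma}\label{lem:graph}
Assume {\rm (H1)} and {\rm (H3)}. There is always an $\omega(D_\X)$-shadowing between $(\X,f)$ and $(G,f)$. If $2\rho_n\le T\le\tau$, there is an $\omega(7\rho_n)$-shadowing.
\end{lemma}

\begin{proof}
Both spaces are path-connected, so $\X\times\hX_n$ is an $\omega(D_\X)$-shadowing. For the second claim, let $\mathcal C=\{(x,y)\in\X\times\hX_n:d_\X(x,y)\le\rho_n\}$, and let $(x_0,y_0),(x_1,y_1)\in\mathcal C$.

Let $\gamma$ be a path in $\X$ from $x_0$ to $x_1$. By $(\ast)$, there is a chain from $y_0$ to $y_1$ within $\rho_n$ of $\gamma$, with steps at most $2\rho_n\le T$. Replace each step by the walk of Lemma~\ref{lem:scale}. We get a walk in $G$ whose vertices are within $6\rho_n+\rho_n$ of $\gamma$.

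Conversely, take a walk in $G$ from $y_0$ to $y_1$. Its edges have length at most $\min\{5\rho_n,\tau\}$, by Lemma~\ref{lem:scale}. Replace each edge by a path given by (H1), and join $x_0$ to $y_0$ and $y_1$ to $x_1$ in the same way. Each piece has length at most $\frac{11}2\rho_n$. The resulting path therefore stays within $3\rho_n$ of the vertices of the walk. In both directions, (H3) concludes.
\end{proof}

\begin{lemma}\label{lem:mapper}
The relation $\{(x,v):x\text{ belongs to the cluster }v\}$ is a $\res(\U)$-shadowing between $(G,\hf)$ and $\mapper_n$.
\end{lemma}

\begin{proof}
If $x\in v$, then $d_\Z(\hf(x),z_v)\le\res(\U)$. Let $x_0\in v_0$ and $x_1\in v_1$.

Take a walk in $G$ from $x_0$ to $x_1$. For each of its edges $xy$, either some cluster contains both $x$ and $y$, or $\mapper_n$ links a cluster containing $x$ to a cluster containing $y$. Clusters that share a point are equal or adjacent. So there is a walk in $\mapper_n$ from $v_0$ to $v_1$, each node of which contains a vertex of the given walk.

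Conversely, take a walk in $\mapper_n$ from $v_0$ to $v_1$. Each cluster is connected in $G$, and consecutive clusters share a vertex or are joined by an edge of $G$. So $x_0$ and $x_1$ are joined by a walk inside the union of these clusters.
\end{proof}

\textbf{Sampling lemmata.} The first lemma holds for every measure. It uses the connectedness of $\X$: one large hole in the sample produces many small ones.

\begin{lemma}\label{lem:empty}
Let $x_1,\dots,x_M$ be a maximal $2r$-separated subset of $\X$. Let $N$ be the number of open balls $B_j$, of center $x_j$ and radius $r$, that contain no sample point. If $r=\br/7$, then $\proba(N\ge1)\ge\frac12$. Moreover, $\E\rho_n^2\le260\,\br^2$.
\end{lemma}

\begin{proof}
We first show that, for every $r>0$,
\begin{equation}\label{eq:holes}
\rho_n\le(4N+3)\,r .
\end{equation}
Suppose not, and let $x\in\X$ be at distance $\rho_n$ from the sample. By connectedness, for $i=0,\dots,N$ there is $y_i\in\X$ with $d_\X(x,y_i)=4ri$. By maximality, some center is at distance less than $2r$ from $y_i$. These $N+1$ centers are distinct. The points of their balls are at distance less than $4rN+3r<\rho_n$ from $x$, so these balls are all empty. This is a contradiction.

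Let $p_j=P(B_j)$ and $W=\E N$. The balls are disjoint and $(1-p_i-p_j)^n\le(1-p_i)^n(1-p_j)^n$, so $\E N^2\le W+W^2$. The Cauchy-Schwarz inequality then gives $\proba(N\ge1)\ge W/(1+W)$.

If $r=\br/7$, taking expectations in~\eqref{eq:holes} gives $W\ge1$, which proves the first claim. Now let $r=2\br$. Since $N\ge1$ implies $\rho_n\ge r$, Markov's inequality gives $\proba(N\ge1)\le\frac12$, and so $W\le1$. By~\eqref{eq:holes}, $\E\rho_n^2\le4\br^2(16\,\E N^2+24W+9)\le260\,\br^2$.
\end{proof}

For $1\le m\le n$, let $\rho_{n,m}$ be the smallest $r$ such that every ball $B(x,r)$, $x\in\X$, contains $X_i$ for at least $m$ indices $i$. Thus $\rho_{n,1}=\rho_n$.

\begin{lemma}\label{lem:knn}
Under {\rm (H2)}, one has $\E\rho_{n,m}\le80\,\big(\max\{m,\log n\}/(an)\big)^{1/b}$.
\end{lemma}

\begin{proof}
Let $u_0=(16\max\{m,\log n\}/(an))^{1/b}$. For $\lambda\ge1$, put $u=\lambda u_0$ and $q=au^b$. If $q\ge1$, then $\rho_{n,m}\le u$ almost surely. Otherwise, take a maximal set with mutual distances larger than $2u$. The balls of radius $u$ around its points are disjoint, so there are at most $1/q\le n$ of them. As $m\le nq/2$, Chernoff's bound shows that each one receives fewer than $m$ indices with probability at most $e^{-nq/8}\le n^{-2\lambda^b}$. If each receives at least $m$, then $\rho_{n,m}\le3u$. Hence $\proba(\rho_{n,m}>3\lambda u_0)\le n^{1-2\lambda^b}\le e^{-\lambda}$. Integrating gives $\E\rho_{n,m}\le5u_0$.
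\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
The identity is an $\eta_n$-shadowing between $(G,f)$ and $(G,\hf)$. Compose it with the shadowings of Lemmas~\ref{lem:graph} and~\ref{lem:mapper}, and apply Lemma~\ref{lem:shadow}. This proves (i). It also shows that, in all cases,
\begin{equation}\label{eq:trivial}
\loss(\mapper_n,\reeb_f(\X))\le\res(\U)+\eta_n+\omega(D_\X).
\end{equation}
By~\eqref{eq:modulus}, $\E\,\omega(7\rho_n)\le8\,\omega(\br)$. By Lemma~\ref{lem:empty} and Markov's inequality,
\[
\omega(D_\X)\,\proba(2\rho_n>T)\le\frac{D_\X}{\br}\,\omega(\br)\cdot\frac{1040\,\br^2}{T^2}.
\]
Using (i) on $\{2\rho_n\le T\}$ and~\eqref{eq:trivial} on its complement proves (ii).

For (iii), Lemma~\ref{lem:knn} gives $\br\le80(\log n/(an))^{1/b}$. In particular, $\br\log^2n$ is bounded in terms of $a$ and $b$. If $1/\log n\le\tau$, the claim follows from (ii). Otherwise $n<e^{1/\tau}$, and it follows from~\eqref{eq:trivial} after enlarging $C$.
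\end{proof}

We record a consequence of Lemma~\ref{lem:scale}. One always has $J_n\le\omega(\delta_n)+2\eta_n$. So when $T\le\tau$,
\begin{equation}\label{eq:jump}
\E J_n\le\E\,\omega(5\rho_n)+2\,\E\,\eta_n\le6\,\omega(\br)+2\,\E\,\eta_n .
\end{equation}

\subsection{Proofs of the lower bounds}\label{app:lower}

Assume (H1$'$). Let $0<r\le\tau$ and $h=\omega(r)$. Let $x_1,\dots,x_M\in\X$ be $2r$-separated, and let $B_j$ be the open ball of radius $r$ around $x_j$. These balls are disjoint. For $\theta\in\{0,1\}^M$, put $|\theta|=\sum_j\theta_j$ and
\[
f_\theta(x)=h\,\max_j\ \theta_j\Big(1-\frac{\|x-x_j\|}{r}\Big)_+ .
\]
We view $f_\theta$ as a map into the first coordinate axis of $\R^p$. It is $(h/r)$-Lipschitz with values in $[0,h]$. Since $h\min\{1,u/r\}\le\omega(u)$, it satisfies (H3).

\begin{lemma}\label{lem:count}
If $|\theta|\ne|\theta'|$, then $\loss(\reeb_{f_\theta}(\X),\reeb_{f_{\theta'}}(\X))\ge h/4$.
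\end{lemma}

\begin{proof}
\textbf{Shape of the balls.} Let $u_j=\|\cdot-x_j\|$ on $\X$. We use two facts about manifolds of reach at least $\tau$. They are of class $C^{1,1}$ (see~\cite{LW}). Also, for $x,y\in\X$, the component of $x-y$ normal to $\X$ at $y$ has norm at most $\|x-y\|^2/(2\tau)$~\cite[Theorem~4.18]{Federer}. So the gradient of $u_j$ along $\X$ is locally Lipschitz and does not vanish on $\{0<u_j<2\tau\}$. In particular, $\max u_j\ge2\tau$. The normalized gradient flow identifies $\{0<u_j<2\tau\}$ with a product $S_j\times(0,2\tau)$, on which $u_j$ is the second coordinate.

Flowing down to $x_j$ shows that $\{u_j\le v\}$ and $\{u_j<v\}$ are path-connected for $0<v\le r$. If $d\ge2$, the manifold $\{u_j<v\}$ stays path-connected when $x_j$ is removed. Hence $S_j$ and all the level sets $\{u_j=v\}$ are path-connected. If $d=1$, then $\X$ is a circle and $\{u_j\le v\}$ is an arc.

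\textbf{Gromov-Hausdorff distance.} Let $m=|\theta|$ and $f=f_\theta$. Put $\nu(m)=2m$ if $d=1$ and $m\ge1$, and $\nu(m)=m+1$ otherwise. We claim that, for every $s\in(h/2,h]$, the largest $s$-separated subset of $(\X,d_f)$ has exactly $\nu(m)$ points. This is clear for $m=0$, so let $m\ge1$.

The set $\{f\ge s\}$ is a union of $m$ path-connected sets. On each of them $d_f\le h-s<s$, so each contains at most one point of an $s$-separated set. Likewise, two points in the same path component of $\{f<s\}$ satisfy $d_f<s$. If $d=1$, the set $\{f<s\}$ consists of $m$ arcs. If $d\ge2$, it is path-connected. Indeed, two of its points lie in $\{f\le s'\}$ for some $s'\in(0,s)$. Let $v=r(1-s'/h)$. For each $j$ with $\theta_j=1$ in turn, a path between the two points can be rerouted along $\{u_j=v\}$ between its first and last visits to $\{u_j\le v\}$. The resulting path lies in $\{f\le s'\}$. So an $s$-separated set has at most $\nu(m)$ points.

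Conversely, take the $m$ centers $x_j$ with $\theta_j=1$. If $d\ge2$, add one zero of $f$. If $d=1$, add one zero in each of the $m$ arcs between consecutive chosen centers. These zeros exist because $f$ vanishes on $\{u_j=r\}$. Along every path between two of the chosen points, $f$ takes both values $0$ and $h$. So we have an $h$-separated set of size $\nu(m)$, and the claim is proved.

Suppose that a correspondence between the two Reeb spaces has distortion less than $h/2$. It carries $h$-separated sets to $s$-separated sets for some $s>h/2$, in both directions. So $\nu(|\theta|)=\nu(|\theta'|)$. As $\nu$ is strictly increasing, $|\theta|=|\theta'|$. This proves the bound for $\dgh$.

\textbf{Interleaving distance.} For $0<s<h$, let $I_s=\{z\in\R^p:z_1>s\}$. The set $F_{f_\theta}(I_s)$ has $|\theta|$ elements, and the maps induced by inclusions between these sets are bijections. Suppose that there is an $\epsilon$-interleaving with $\epsilon<h/2$, and take $s\in(2\epsilon,h)$. The bijection $F_{f_\theta}(I_s)\to F_{f_\theta}(I_{s-2\epsilon})$ factors through $F_{f_{\theta'}}(I_{s-\epsilon})$, so $|\theta|\le|\theta'|$. By symmetry, $|\theta|=|\theta'|$.
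\end{proof}

We now work in the model of Section~\ref{sec:reg}; exact filter values correspond to $\sigma=0$. Condition on $X_1,\dots,X_n$. The joint law of the responses $Y_i$ with $X_i\in B_j$ depends only on $\theta_j$. Call it $Q_{j,\theta_j}$, and let $v_j\in[0,1]$ be the total variation distance between $Q_{j,0}$ and $Q_{j,1}$.

\begin{lemma}\label{lem:parity}
Every estimator satisfies $\max_\theta\E\,\loss(\hat\reeb,\reeb_{f_\theta}(\X))\ge\frac h8\big(1-\E\prod_{j}v_j\big)$.
\end{lemma}

\begin{proof}
Let $Q_{\rm e}$ and $Q_{\rm o}$ be the conditional laws of all the responses when $\theta$ is uniform among the vectors with $|\theta|$ even, respectively odd. Let $Q$ be the law of the responses outside $\bigcup_jB_j$. Then
\[
Q_{\rm e}-Q_{\rm o}=2^{1-M}\,Q\otimes\bigotimes_{j=1}^M(Q_{j,0}-Q_{j,1}).
\]
The total mass of the absolute value of a product of signed measures is multiplicative. So the total variation distance between $Q_{\rm e}$ and $Q_{\rm o}$ equals $\prod_jv_j$.

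Let $L_{\rm e}$ and $L_{\rm o}$ be the minima of $\loss(\hat\reeb,\reeb_{f_\theta}(\X))$ over the two classes. By Lemma~\ref{lem:count} and the triangle inequality, $L_{\rm e}+L_{\rm o}\ge h/4$. The conditional risk, averaged over $\theta$, is therefore at least
\[
\frac12\int L_{\rm e}\,dQ_{\rm e}+\frac12\int L_{\rm o}\,dQ_{\rm o}\ \ge\ \frac h8\int\min\{dQ_{\rm e},dQ_{\rm o}\}\ =\ \frac h8\Big(1-\prod_jv_j\Big).
\]
Taking the expectation over the $X_i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(i)]
Take $r=\br/7$ and a maximal $2r$-separated set. If $B_j$ contains no sample point, then $v_j=0$. By Lemma~\ref{lem:empty}, $\E\prod_jv_j\le\frac12$. Lemma~\ref{lem:parity} gives $\mathcal R_n(P,\omega)\ge\omega(r)/16\ge\omega(\br)/112$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(ii) and of the lower bound in Theorem~\ref{th:reg}]
We treat all $\sigma\ge0$ together; for $\sigma=0$, one has $r_n=(\log n/n)^{1/b}$. Since $\omega(u)\ge\omega(1)u$ for $u\le1$, equation~\eqref{eq:rn} gives $r_n\le n^{-1/(b+3)}$ for large $n$. Let $\mu$ be the normalized volume measure of $\X$. There are $c_1,c_2>0$ such that $c_1u^d\le\mu(B(x,u))\le c_2u^d$ for $x\in\X$ and $0<u\le D_\X$. Fix $\kappa\in(0,1]$ with $c_2\kappa^b<d/(b+3)$, and let $r=\kappa r_n$. For large $n$ we have $r\le\min\{1,\tau,D_\X/8\}$.

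\textbf{The measure.} Let $y_1,\dots,y_M$ be a maximal $4r$-separated set, so that $M\ge c_2^{-1}(4r)^{-d}$. Let $\mu'$ be the image of $\mu$ under a nearest-point map onto this set. Put
\[
P=\lambda\mu+(1-\lambda)\mu',\qquad\lambda=r^{b-d}/2\le1/2 .
\]
For $u\le8r$, we have $P(B(x,u))\ge\lambda c_1u^d\ge\frac12c_18^{d-b}u^b$. For $8r\le u\le D_\X$, we have $P(B(x,u))\ge\frac12\mu(B(x,u/2))\ge c_12^{-d-1}D_\X^{d-b}u^b$. So $P$ is $(a_0,b)$-standard, with $a_0$ depending only on $\X$ and $b$.

Choose $x_j\in\X$ at distance exactly $r$ from $y_j$. The points $x_j$ are $2r$-separated, and the open balls $B_j$ contain no $y_i$. Hence $p_j:=P(B_j)\le c_2r^b/2$, which is at most $\frac12$ for large $n$.

\textbf{The product of the $v_j$.} Let $N_j$ be the number of indices $i$ with $X_i\in B_j$. Put $s=h^2/(2\sigma^2)\in(0,\infty]$ and $A_j=e^{-sN_j}$, with $A_j=1$ if $N_j=0$. We have $v_j\le1-A_j/2$. This is clear if $\sigma=0$. If $\sigma>0$, the Kullback-Leibler divergence $K_j$ between $Q_{j,0}$ and $Q_{j,1}$ is at most $sN_j$, and $1-v_j\ge\frac12e^{-K_j}$ by~\cite[Lemma~2.6]{Tsybakov}. Therefore $\prod_jv_j\le e^{-S/2}$, where $S=\sum_jA_j$.

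Let $q=1-e^{-s}\le\min\{1,\omega(r_n)^2/\sigma^2\}$. By~\eqref{eq:rn},
\[
\E A_j=(1-qp_j)^n\ge e^{-2nqp_j}\ge n^{-c_2\kappa^b}.
\]
By the choice of $\kappa$, it follows that $W:=\E S\to\infty$. For $i\ne j$, we have $\E A_iA_j=(1-qp_i-qp_j)^n\le\E A_i\,\E A_j$. Also $A_j^2\le A_j$, so ${\rm Var}\,S\le W$. Chebyshev's inequality gives $\E e^{-S/2}\le4/W+e^{-W/4}\to0$. By Lemma~\ref{lem:parity}, for large $n$ every estimator has maximal risk at least $\omega(r)/16\ge\kappa\,\omega(r_n)/16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The lower bound is Theorem~\ref{th:lower}(i). For the upper bound, apply Theorem~\ref{th:upper}(ii) with $\hf=f$ and the cover by singletons, which has resolution $0$. For the net cover, \eqref{eq:jump} gives $\E\,\res(\U)\le24\,\omega(\br)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:horizon}]
Let $\mathbb S$ be the unit sphere, on which $d_f(x,y)=|f(x)-f(y)|$. Let $\Gamma\subseteq\mathbb S$ be a simple closed curve through both poles. Consider the north pole and the first point of the equator met along each of the two arcs leaving it. These three points are at mutual distance $1$ in $(\Gamma,d_f)$. Among three points of a line, one distance is the sum of the other two. So the distortion $\Delta$ of any correspondence satisfies $1+\Delta\ge2(1-\Delta)$. Hence $\dgh(\reeb_f(\Gamma),\reeb_f(\mathbb S))\ge1/6$.

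Suppose that $\hat\reeb_n$ is as in the statement. Let $(y_k)$ be dense in $\mathbb S$, and let $Q_1$ give mass $1/4$ to each pole. We construct an increasing sequence of finitely supported measures $Q_k$ of mass less than $1$. Given $Q_k$, choose a smooth simple closed curve $\Gamma_k\subseteq\mathbb S$ through its atoms, and a purely atomic probability measure $P_k\ge Q_k$ with support $\Gamma_k$. Choose $n_k\ge k$ such that the event
\[
E_k=\{\dgh(\hat\reeb_{n_k},\reeb_f(\Gamma_k))<1/12\}
\]
has probability at least $3/4$ under $P_k$. Let $Q_k'$ be the restriction of $P_k$ to a finite set that contains the atoms of $Q_k$ and has mass at least $1-1/(8n_k)$. Obtain $Q_{k+1}$ from $Q_k'$ by placing half of the missing mass at $y_k$.

The measures $Q_k$ increase to a probability measure $P$ with support $\mathbb S$. Both $P$ and $P_k$ dominate $Q_k'$, so their $n_k$-fold products are within $1/8$ in total variation. Thus $E_k$ has probability at least $5/8$ under $P$. On $E_k$ we have $\dgh(\hat\reeb_{n_k},\reeb_f(\mathbb S))>1/12$. This contradicts consistency for $(\mathbb S,P)$.
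\end{proof}

\subsection{Proof of Theorem~\ref{th:kmeans}}\label{app:kmeans}

Write $d_t(z)=\min_jd_\Z(z,t_j)$ and $\Delta=\max_id_t(Z_i)$. The points $Z_i$ are counted with multiplicity. The main step is deterministic.

\begin{lemma}\label{lem:swap}
Let $r\ge0$ be such that each ball $B(Z_i,r)$ contains at least $2n/k$ of the points $Z_1,\dots,Z_n$. If $t$ is swap-optimal, then $\Delta\le10r$.
\end{lemma}

\begin{proof}
Take a maximal set $S$ of data points with mutual distances larger than $2r$. The balls of radius $r$ around them are disjoint, so $|S|\le k/2$. Every data point is within $2r$ of $S$. For each $y\in S$, mark one index $j$ such that $t_j$ is a nearest center to $y$. At least $k/2$ indices remain unmarked. Assign each data point to a nearest center. Then some unmarked index $j_0$ receives at most $2n/k$ points.

Suppose that $\Delta>10r$. Replace $t_{j_0}$ by a data point $z^*$ with $d_t(z^*)=\Delta$. Each of the at least $2n/k$ points in $B(z^*,r)$ sees its cost decrease by at least
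\[
(\Delta-r)^2-r^2=\Delta(\Delta-2r)>8r\Delta .
\]
Only points assigned to $j_0$ can see their cost increase. Let $z$ be such a point, and let $y\in S$ be within $2r$ of $z$. The marked center of $y$ is still present. Its distance $u$ to $z$ satisfies $u\le2r+d_t(y)\le\min\{\Delta+2r,\ d_t(z)+4r\}$. Since $u\mapsto u^2-(u-4r)_+^2$ is non-decreasing, the cost of $z$ increases by at most
\[
u^2-(u-4r)_+^2\le(\Delta+2r)^2-(\Delta-2r)^2=8r\Delta .
\]
There are at most $2n/k$ such points. So the total cost strictly decreases, which contradicts swap-optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kmeans}]
Let $m=\lceil2n/k\rceil\le n$. Lemma~\ref{lem:swap} applies with $r=\omega(\rho_{n,m})+2\eta_n$. Suppose that $Z_i$ lies in the $j$-th element of $\U_t^\epsilon$. For $\epsilon'>\epsilon$, there is a point $z$ of the $j$-th Voronoi cell within $\epsilon'$ of $Z_i$. Then $d_\Z(Z_i,t_j)\le\epsilon'+d_t(z)\le2\epsilon'+\Delta$. Hence
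\[
\res(\U_t^\epsilon)\le2\Delta+4\epsilon\le20\,\omega(\rho_{n,m})+40\,\eta_n+4\epsilon .
\]
Since $\max\{m,\log n\}\le2n/k+\log n$, the first claim follows from Lemma~\ref{lem:knn} and~\eqref{eq:modulus}. The second follows from the first, Theorem~\ref{th:upper}(iii), \eqref{eq:jump} and Lemma~\ref{lem:knn}. For $n<e^{1/\tau}$, we use $J_n\le\omega(D_\X)+2\eta_n$ in place of~\eqref{eq:jump}.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{th:reg}}

Let $n$ be large enough that $1/\log n\le\tau$ and $r_n\le1$. Note that $r_n\ge(\log n/n)^{1/b}$. By Theorem~\ref{th:upper}(iii), \eqref{eq:jump} and Lemma~\ref{lem:knn}, the risk is at most $C\omega(r_n)+9\,\E\,\eta_n$. It remains to bound $\E\,\eta_n$. If $\sigma=0$, then $\hf=f$ on $\hX_n$, so let $\sigma>0$.

Let $E$ be the event that, for all $x\in\hX_n$ and $m\le n$, the noise part of $\bar Y_m(x)$ has norm at most $w_m$. A standard Gaussian vector in $\R^p$ has norm larger than $\sqrt p+u$ with probability at most $e^{-u^2/2}$. Conditioning on the $X_i$ and using a union bound gives $\proba(E^c)\le n^2\cdot n^{-4}=n^{-2}$.

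Fix $x\in\hX_n$. Let $\beta_m$ be the value of $\omega$ at the distance from $x$ to its $m$-th nearest sample point. Then $0=\beta_1\le\dots\le\beta_n$ and $\beta_m\le\omega(\rho_{n,m})$. Let $m_0$ be the largest $m$ with $\beta_m\le w_m$. On $E$, the point $f(x)$ lies in $B(\bar Y_l(x),2w_l)$ for all $l\le m_0$. So $\hf(x)$ lies in these balls too, and $\|\hf(x)-f(x)\|\le4w_{m_0}$. If $m\le m_0$, then $w_{m_0}\le w_m$. If $m>m_0$, then $w_{m_0}\le\sqrt2\,w_{m_0+1}<\sqrt2\,\beta_m$. Hence, on $E$, for every $m\le n$,
\[
\eta_n\le6\big(w_m+\omega(\rho_{n,m})\big).
\]
In all cases $\hf(x)\in B(\bar Y_1(x),2w_1)$, so $\eta_n\le2w_1+\sigma\max_i\|\xi_i\|$. By the Cauchy-Schwarz inequality,
\[
\E[\eta_n\mathbf 1_{E^c}]\le2w_1n^{-2}+\sigma\sqrt{np}/n\le2w_n .
\]
Therefore $\E\,\eta_n\le8w_m+6\,\E\,\omega(\rho_{n,m})$ for every $m\le n$.

Take $m=\lceil nr_n^b\rceil$, so that $\log n\le m\le n$ and $m\le2nr_n^b$. By~\eqref{eq:rn}, $w_m\le(\sqrt p+\sqrt8)\,\omega(r_n)$. By Lemma~\ref{lem:knn} and~\eqref{eq:modulus}, $\E\,\omega(\rho_{n,m})\le(1+160\,a^{-1/b})\,\omega(r_n)$. This completes the proof. \qed

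\end{document}
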